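\documentclass[10pt]{article}

\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\numberwithin{equation}{section}
\usepackage[left=3cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\N{\mathbb{N}}
\def\Zp{\mathbb{Z}^+}
\def\T{{\mathsf{T}}}

\title{A Short Proof of Inselmann's Approximation of the Collatz Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\T(m)=\frac m2$ for even $m$ and $\T(m)=\frac{3m+1}{2}$ for odd $m$. Inselmann proved that, for every $\epsilon>0$ and almost all $m$ in natural density, $\T^k(m)$ is within a factor $m^\epsilon$ of $(\frac{\sqrt3}{2})^km$ for all $0\leq k\leq 2(\log\frac43)^{-1}\log m$. We give a short, self-contained proof that needs no iteration over scales. We locate the first unbalanced block in the parity sequence of $m$, step back to the time at which the multiplier of the orbit was smallest, and apply one union bound. The argument also gives the power-saving form of the theorem, with at most $N^{1-c\epsilon^3}$ exceptions up to a large $N$, where $0<\epsilon\leq1$ and $c>0$ is absolute. As applications, we recover the lower bound for the average total stopping time and the descent of almost all orbits to polylogarithmic size.
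\end{abstract}

\section{Introduction}

\subsection{Statement of the Main Result}

Write $\Zp=\{1,2,\dots\}$ and $\N=\{0,1,\dots\}$. We study the \textbf{Collatz map} in the form
$$\T:\Zp\rightarrow\Zp;\quad m\mapsto\begin{cases}\frac m2&\text{if $m$ is even,}\\ \frac{3m+1}{2}&\text{if $m$ is odd.}\end{cases}$$
According to the \textbf{Collatz conjecture}, every orbit of $\T$ contains $1$; a survey is \cite{Lagarias}. The conjecture is open, but much is known about typical orbits.

One step of $\T$ multiplies by $\frac12$ or by about $\frac32$. If the two cases are equally frequent, an orbit should shrink by a factor $\rho$ per step and last for about $\alpha\log_2m$ steps, where throughout
$$\rho=\frac{\sqrt3}{2},\qquad \alpha=\frac{1}{1-\log_2\sqrt3}=4.818\ldots,\qquad\text{so that}\quad \rho^k=2^{-k/\alpha}.$$
The work of Terras \cite{Terras} and Everett \cite{Everett} confirms this picture for the first $\log_2m$ steps. Inselmann \cite[Theorem 1.1]{Inselmann} confirmed it for all $\alpha\log_2m$ steps. In the statement, a set has \textbf{natural density} $1$ if it omits only $o(N)$ of the integers $1,\dots,N$.

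\begin{thm}[Inselmann]\label{main}
For every $\epsilon>0$, all $m$ in a set of natural density $1$ satisfy
$$\rho^km^{1-\epsilon}\leq\T^k(m)\leq\rho^km^{1+\epsilon}\qquad\text{for all integers }0\leq k\leq\alpha\log_2m.$$
\end{thm}

The purpose of this paper is to give a simple proof. We also obtain the stronger form \cite[Theorem 2.18]{Inselmann}, in which the exceptional set has a power saving and the additive remainder is bounded as well (see Theorem \ref{strong}). The only result that we use without proof is Hoeffding's inequality for fair coin tosses.

\subsection{An Outline of the Proof}

We first fix notation. The letters $i,j,k,s,t,u$ stand for elements of $\N$, and $\log$ is the natural logarithm.

\begin{defn}
Let $m\in\Zp$.
\begin{enumerate}
\item The \textbf{parity sequence} of $m$ is given by $p_k(m)\in\{0,1\}$ with $p_k(m)\equiv\T^k(m)\pmod 2$.
\item We put $s_k(m)=\sum_{j<k}p_j(m)$ and call $d_k(m)=s_k(m)-\frac k2$ the \textbf{discrepancy}.
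\item The \textbf{multiplier} is $\lambda_k(m)=3^{s_k(m)}2^{-k}=\rho^k3^{d_k(m)}$.
\end{enumerate}
\end{defn}

Directly from the definitions,
\begin{equation}\label{cocycle}
d_{j+k}(m)=d_j(m)+d_k(\T^j(m)),\qquad \lambda_{j+k}(m)=\lambda_j(m)\,\lambda_k(\T^j(m)),\qquad |d_k(m)|\leq\tfrac k2.
\end{equation}

Theorem \ref{main} follows quickly once the discrepancy is known to stay small. We therefore show that, for most $m\leq N$, every block of $L\approx\delta\log_2N$ consecutive parities is balanced until the orbit is nearly over.

Suppose that the first unbalanced block starts at time $u$. Let $t\leq u$ be a time at which the multiplier is smallest, and put $y=\T^t(m)$ and $\lambda=\lambda_t(m)$. This choice of $t$ has two effects.
\begin{itemize}
\item The multiplier decreases across every balanced block, so $u-t<L$. The unbalanced block is thus among the first $2L$ parities of $y$, and only an exponentially small proportion of integers $y$ have such a block.
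\item No earlier ``$+1$'' has been amplified at time $t$, so $0\leq y-\lambda m\leq t$. Thus $y$ takes about $\lambda N$ values, and each comes from about $1/\lambda$ values of $m$, up to powers of $\log N$.
\end{itemize}
The factors $\lambda$ and $1/\lambda$ cancel, so the exceptional $m$ are rare too (see Proposition \ref{count}). The step back from $u$ to $t$ matters: at time $u$ the additive error can be exponentially large in $L$, enough to outweigh the saving.

The proof in \cite{Inselmann} first treats $k\leq\log_2m$. It then shows that sets with a power-saving complement keep this property when pulled back under $m\mapsto\T^{\lfloor\log_2m\rfloor}(m)$. Finally, it extends the range of $k$ by an induction in which the orbit and the remainder are estimated anew at each stage. None of these three stages is needed here.

Our counting step has predecessors. Comparing an iterate with a linear function of $m$, and absorbing the difference into the saving, is the idea of \cite[Lemmas 2.13--2.16]{Inselmann}. First-passage locations and their preimages are central in Tao's work \cite[Section 5]{Tao}. The closest argument that we recall is in a preprint of Shaik \cite{Shaik}, who bounds the number of starting values with a given first-passage time and landing point, and applies this along a decreasing sequence of thresholds. Step 2 in the proof of Proposition \ref{count} should be regarded as a form of that idea. What we add is the choice of the times $u$ and $t$, which replaces a sequence of scales or thresholds by one block length and one count.

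\subsection{Applications of the Main Theorem}

Put $\T_{\min}(m)=\min_k\T^k(m)$. Allouche \cite{Allouche} and Korec \cite{Korec} proved bounds $\T_{\min}(m)\leq m^\theta$ on a set of natural density $1$, the latter for every $\theta>\log_2\sqrt3$. Taking $k=\lfloor\alpha\log_2m\rfloor$ in Theorem \ref{main} gives every $\theta>0$. Tao \cite{Tao} reached any function tending to infinity, in logarithmic density. As reported in \cite{PT}, recent preprints go further in natural density: Mazur \cite{Mazur} obtains Tao's conclusion, Nashida \cite{Nashida} treats generalized maps, and Leen \cite{Leen} proves that invariant sets have a density. We have not had access to the texts of \cite{Leen,Mazur,Nashida,Shaik}, and we cite \cite{Shaik} from memory. We use none of their results, and we claim no priority for the quantitative bounds below.

Our counting estimate, applied with shorter blocks, gives a quick proof of polylogarithmic descent. We recall this being the main result of \cite{Shaik}, with a much smaller exponent.

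\begin{thm}\label{polylog}
All but $O(N/\log N)$ of the positive integers $m\leq N$ satisfy $\T_{\min}(m)\leq(\log m)^{300}$.
\end{thm}

The \textbf{total stopping time} $\tau(m)\in\N\cup\{\infty\}$ is the first time at which the orbit of $m$ equals $1$. Crandall and Shanks conjectured that its average over $m\leq x$ is asymptotic to $\alpha\log_2x$ (see \cite{Lagarias}). For completeness, we deduce the lower bound of \cite[Theorem 1.7]{Inselmann}.

\begin{thm}[Inselmann]\label{average}
As $x\to\infty$, we have $\sum_{m\leq x}\tau(m)\geq(\alpha-o(1))\,x\log_2x$.
\end{thm}

\section{The Approximation of $\T$}

We start with two classical facts. The first is the affine formula for the iterates.

\begin{lem}\label{affine}
For $m\in\Zp$ and $k\in\N$,
$$0\leq\T^k(m)-\lambda_k(m)\,m\leq\sum_{j=1}^k\frac{\lambda_k(m)}{\lambda_j(m)}.$$
In particular, if $\lambda_t(m)=\min_{j\leq t}\lambda_j(m)$, then $0\leq\T^t(m)-\lambda_t(m)\,m\leq t$.
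\end{lem}

\begin{proof}
By the definition of $\T$,
$$\frac{\T^j(m)}{\lambda_j(m)}-\frac{\T^{j-1}(m)}{\lambda_{j-1}(m)}=\frac{p_{j-1}(m)}{2\lambda_j(m)}.$$
Sum over $1\leq j\leq k$ and multiply by $\lambda_k(m)$.
\end{proof}

The second is due to Terras \cite{Terras} and Everett \cite{Everett}.

\begin{lem}\label{terras}
As $y$ runs through $2^k$ consecutive positive integers, the vector $(p_j(y))_{j<k}$ takes each value in $\{0,1\}^k$ exactly once.
\end{lem}

\begin{proof}
If $y$ and $y'$ have the same parity, then $\T(y)-\T(y')$ is $\frac12(y-y')$ or $\frac32(y-y')$. By induction on $k$, the first $k$ parities of $y$ and $y'$ therefore agree if and only if $2^k$ divides $y-y'$.
\end{proof}

The following notions depend on a block length $L\in\Zp$ and a tolerance $0<\delta\leq\frac18$.

\begin{defn}
We call $y\in\Zp$ \textbf{balanced} if $|d_L(y)|\leq\delta L$, and \textbf{unbalanced} otherwise. We write $u(m)$ for the least $u$ such that $\T^u(m)$ is unbalanced, with $u(m)=\infty$ if there is none.
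\end{defn}

Put $q=3^{5/8}/2$. Then $q<1$, because $3^5<2^8$. Since $\delta\leq\frac18$,
\begin{equation}\label{contract}
\lambda_L(y)\leq q^L<1\qquad\text{for every balanced }y.
\end{equation}

\begin{lem}\label{rare}
Let $i\leq L$ and $X\geq4^L$. Then $\T^i(y)$ is unbalanced for at most $4Xe^{-2\delta^2L}$ positive integers $y\leq X$.
\end{lem}

\begin{proof}
Hoeffding's inequality \cite{Hoeffding} says that the number of heads in $L$ fair coin tosses differs from $\frac L2$ by at least $\delta L$ with probability at most $2e^{-2\delta^2L}$. If $y$ is chosen uniformly from $4^L$ consecutive positive integers, then $p_i(y),\dots,p_{i+L-1}(y)$ are independent fair bits, by Lemma \ref{terras} with $k=2L$. So $\T^i(y)$ is unbalanced for at most $2e^{-2\delta^2L}4^L$ of these $y$. The integers in $[1,X]$ are covered by at most $2X/4^L$ such runs.
\end{proof}

We come to the central estimate. It says that an unbalanced block is rare as long as the orbit is still large.

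\begin{prop}\label{count}
Let $K,N\in\Zp$, and put
$$E=\left\{1\leq m\leq N\mid u(m)<K\ \text{ and }\ \lambda_j(m)N\geq4^L\text{ for all }j\leq u(m)\right\}.$$
Then $\#E\leq4K^5Ne^{-2\delta^2L}$.
\end{prop}

\begin{proof}
\emph{Step 1: stepping back.} Given $m\in E$, let $u=u(m)$, let $t$ be the first index at which $\lambda_0(m),\dots,\lambda_u(m)$ attains its minimum, and let $s=s_t(m)$. We claim that $u-t<L$. Otherwise $t<t+L\leq u$, so $\T^t(m)$ is balanced, and (\ref{cocycle}) and (\ref{contract}) give $\lambda_{t+L}(m)<\lambda_t(m)$. This contradicts the choice of $t$.

\emph{Step 2: counting.} As $s\leq t\leq u<K$, at most $K^3$ triples $(s,t,u)$ occur. Fix one of them and put $\lambda=3^s2^{-t}$. Then $\lambda\leq1$ because $\lambda_0=1$, and $\lambda N\geq4^L$ by the definition of $E$. For each $m\in E$ with this triple, Lemma \ref{affine} shows that $y=\T^t(m)$ satisfies
$$\lambda m\leq y\leq\lambda m+t.$$
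Hence $y\leq\lambda N+t\leq K\lambda N$. Moreover, $\T^{u-t}(y)$ is unbalanced and $u-t<L$. By Lemma \ref{rare}, there are at most $4K\lambda Ne^{-2\delta^2L}$ possible values of $y$. Each of them confines $m$ to the interval $[\frac{y-t}{\lambda},\frac y\lambda]$, which contains at most $1+\frac t\lambda\leq\frac K\lambda$ integers. Therefore
$$\#E\leq K^3\cdot4K\lambda Ne^{-2\delta^2L}\cdot\frac K\lambda=4K^5Ne^{-2\delta^2L}.\qedhere$$
\end{proof}

Adding up the balanced blocks now bounds the discrepancy.

\begin{prop}\label{parity}
Let $0<\delta<\frac1{12}$, let $N$ be sufficiently large in terms of $\delta$, and put $n=\log_2N$. Then all but at most $N^{1-2\delta^3}$ of the positive integers $m\leq N$ satisfy
$$|d_k(m)|\leq36\delta n\qquad\text{for all }k\leq\alpha n.$$
\end{prop}

\begin{proof}
Take $L=\lfloor\delta n\rfloor$ and $K=\lceil(1-12\delta)\alpha n\rceil$. Since $\alpha<5$ and $N$ is large, $K\leq5n$. If $k\leq u(m)$, the first $k$ parities of $m$ split into $\lfloor k/L\rfloor$ balanced blocks and fewer than $L$ further terms. Thus, by (\ref{cocycle}),
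\begin{equation}\label{blocks}
|d_k(m)|\leq\delta k+\tfrac L2\leq6\delta n\qquad\text{for all }k\leq\min(u(m),K).
\end{equation}

If $u(m)\geq K$, then (\ref{blocks}) covers all $k\leq K$. The remaining steps number at most $\alpha n-K\leq60\delta n$, and each changes the discrepancy by $\frac12$. So $m$ satisfies the asserted bound.

If $m\leq N$ and $u(m)<K$, then every $j\leq u(m)$ satisfies $j<(1-12\delta)\alpha n$. By (\ref{blocks}) and $3^6<2^{10}$,
$$\lambda_j(m)N=2^{n-j/\alpha}\,3^{d_j(m)}\geq2^{12\delta n}\,3^{-6\delta n}\geq2^{2\delta n}\geq4^L.$$
So $m$ lies in the set $E$ of Proposition \ref{count}. Finally, since $e^n=N^{\log_2e}$ and $\log_2e>1$, we have
$$\#E\leq4(5n)^5Ne^{-2\delta^2(\delta n-1)}\leq N^{1-2\delta^3}$$
for large $N$.
\end{proof}

We can now prove Theorem \ref{main} in a stronger form. It includes a bound for the remainder $r_k(m)$ of \cite{Inselmann}, which is defined by $\T^k(m)=\lambda_k(m)\,m+3^{s_k(m)}r_k(m)$.

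\begin{thm}\label{strong}
Let $0<\epsilon\leq1$, put $\delta=\epsilon/300$, and let $N$ be sufficiently large in terms of $\epsilon$. Then all but at most $N^{1-\delta^3}$ of the positive integers $m\leq N$ satisfy, for all $0\leq k\leq\alpha\log_2m$,
$$\rho^km^{1-\epsilon}\leq\T^k(m)\leq\rho^km^{1+\epsilon},\qquad|d_k(m)|\leq\epsilon\log_2m,\qquad3^{k/2}r_k(m)<m^\epsilon.$$
\end{thm}

\begin{proof}
Discard the exceptions of Proposition \ref{parity} and all $m\leq\sqrt N$. For large $N$, this removes at most $N^{1-\delta^3}$ integers. Let $m$ be one of the others, let $k\leq\alpha\log_2m$, and put $D=72\delta\log_2m$. As $\log_2N\leq2\log_2m$, we have $|d_j(m)|\leq D$ for all $j\leq k$, which gives the second assertion. Also $9^D\leq16^D=m^{288\delta}$, so for large $N$
\begin{equation}\label{small}
(k+1)\,9^D\leq m^\epsilon.
\end{equation}
For $j\leq k$ we have $\lambda_k(m)/\lambda_j(m)=\rho^{k-j}3^{d_k(m)-d_j(m)}\leq3^{d_k(m)+D}\leq9^D$. Lemma \ref{affine} and $\rho^km\geq1$ now give
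$$3^{-D}\rho^km\leq\T^k(m)\leq3^D\rho^km+k\,9^D\leq(k+1)\,9^D\rho^km$$
and
$$3^{k/2}r_k(m)=3^{-d_k(m)}\bigl(\T^k(m)-\lambda_k(m)\,m\bigr)\leq k\,3^D.$$
By (\ref{small}), these imply the first and the third assertion.
\end{proof}

The inequalities of Theorem \ref{main} only become weaker as $\epsilon$ grows, so that theorem follows for every $\epsilon>0$.

\section{The Stopping Time and Further Applications}

The bound for the average total stopping time needs only Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{average}]
Fix $0<\epsilon<1$. If $m$ satisfies the conclusion of Theorem \ref{main}, then $\T^k(m)\geq\rho^km^{1-\epsilon}>1$ whenever $k<(1-\epsilon)\alpha\log_2m$. Hence $\tau(m)\geq(1-\epsilon)\alpha\log_2m$. All but $o(x)$ of the integers $m\leq x$ have this property and exceed $x^{1-\epsilon}$. Therefore
$$\sum_{m\leq x}\tau(m)\geq(1-o(1))(1-\epsilon)^2\alpha\,x\log_2x,$$
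and $\epsilon$ was arbitrary.
\end{proof}

For polylogarithmic descent we return to Proposition \ref{count}.

\begin{proof}[Proof of Theorem \ref{polylog}]
Let $N$ be large. Take $\delta=\frac18$ and $L=\lceil192\log\log N\rceil$, and let $K$ be the least multiple of $L$ with $q^KN\leq1$. Then $K=O(\log N)$ and $e^{-2\delta^2L}\leq(\log N)^{-6}$, so Proposition \ref{count} gives $\#E=O(N/\log N)$.

Let $\sqrt N<m\leq N$ with $m\notin E$. Then $\lambda_j(m)N<4^L$ for some $j\leq K$. If $u(m)<K$, this holds by the definition of $E$. If $u(m)\geq K$, then (\ref{cocycle}) and (\ref{contract}) give $\lambda_K(m)N\leq q^KN\leq1$. Now choose $t\leq K$ with $\lambda_t(m)$ minimal. By Lemma \ref{affine} and $192\log4<267$,
$$\T^t(m)\leq\lambda_t(m)N+t\leq4^L+K\leq4(\log N)^{267}+K\leq(\log m)^{300}.\qedhere$$
\end{proof}

\begin{rem}
The approximations of the unaccelerated Collatz map and of the Syracuse map in \cite[Theorems 1.9 and 1.10]{Inselmann} are deduced there from the first two assertions of Theorem \ref{strong}, so they too can be based on the present argument. On the other hand, Proposition \ref{count} is nontrivial only when $L$ is at least of order $\log K$, and it says nothing once $\lambda_j(m)N$ has fallen below $4^L$. The argument therefore stops at a power of $\log N$ and does not reach the almost bounded values of \cite{Tao} and \cite{Mazur}.
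\end{rem}

\begin{thebibliography}{99}

\bibitem{Allouche} J.-P. Allouche. Sur la conjecture de ``Syracuse--Kakutani--Collatz''. \emph{S\'eminaire de Th\'eorie des Nombres de Bordeaux}, 1978--1979, Exp.\ No.\ 9.

\bibitem{Everett} C. J. Everett. Iteration of the number-theoretic function $f(2n)=n$, $f(2n+1)=3n+2$. \emph{Adv. Math.} 25 (1977), 42--45.

\bibitem{Hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Inselmann} M. Inselmann. An approximation of the Collatz map and a lower bound for the average total stopping time. arXiv:2402.03276, 2024.

\bibitem{Korec} I. Korec. A density estimate for the $3x+1$ problem. \emph{Math. Slovaca} 44 (1994), 85--89.

\bibitem{Lagarias} J. C. Lagarias. The $3x+1$ problem and its generalizations. \emph{Amer. Math. Monthly} 92 (1985), 3--23.

\bibitem{Leen} Leen. Brownian motion in Collatz orbits. Preprint, version 2, October 2026.

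\bibitem{Mazur} L. Mazur. Natural-density almost-bounded Collatz orbits in logarithmic time. Preprint, version 2, July 2026.

\bibitem{Nashida} Nashida. A power saving in natural density for generalized Collatz maps. Preprint, September 2026.

\bibitem{PT} A. Petojevi\'c and S. Tamura. Coalescence of orbits, natural density of invariant sets and primes for Collatz-type maps. arXiv:2611.39424, 2026.

\bibitem{Shaik} I. A. Shaik. Polylogarithmic descent for almost all Collatz orbits in natural density. Preprint, 2026 (cited from memory).

\bibitem{Tao} T. Tao. Almost all orbits of the Collatz map attain almost bounded values. \emph{Forum Math. Pi} 10 (2022), e12.

\bibitem{Terras} R. Terras. A stopping time problem on the positive integers. \emph{Acta Arith.} 30 (1976), 241--252.

\end{thebibliography}
\end{document}
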